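# Exact spectral asymptotics for commutators of rough singular integrals on Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a non-scalar homogeneous singular integral on a Carnot group of homogeneous dimension $Q>2$, with kernel locally in $L^{Q/(Q-1)}$ away from the origin. We prove that $[M_f,T]\in\mathcal L_{Q,\infty}$ if and only if $f\in\dot W^{1,Q}$. In that case $k\,s_k([M_f,T])^Q$ converges to an explicit integral of the horizontal gradient of $f$. The existence of this limit is new already for the Riesz transforms on Heisenberg groups. The exponent $Q/(Q-1)$ is sharp. We also show, with no size or regularity assumption on the kernel, that a nonzero commutator in $\mathcal L_{Q,\infty}$ forces $f\in\dot W^{1,Q}$.

## 1. Introduction

Let $G$ be a Carnot (stratified) group, identified with its Lie algebra, with identity $e$, dilations $\delta_r$ and homogeneous dimension $Q$. Let $X_1,\dots,X_m$ be a basis of the first layer, viewed as left-invariant vector fields, and put $\nabla=(X_1,\dots,X_m)$. The corresponding coordinates $x_1,\dots,x_m$ are homomorphisms $G\to\mathbb R$. Balls and Lipschitz constants refer to the Carnot–Carathéodory distance $d$. We fix a symmetric homogeneous norm $\rho$ that is smooth off $e$, so $\rho(y^{-1}x)\approx d(x,y)$.

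We write $\dot W^{1,p}=\{f\in L^1_{\rm loc}:\nabla f\in L^p\}$, and $M_f$ for multiplication by $f$. The weak Schatten class $\mathcal L_{p,\infty}$ on $L^2(G)$ has quasinorm $\|A\|_{p,\infty}=\sup_{k\ge1}k^{1/p}s_k(A)$, where $s_k(A)$ are the singular values.

### 1.1. Known results

Fan, Li, McDonald, Sukochev and Zanin [FLMSZ] proved, for the Riesz transforms $T$ on the Heisenberg group $\mathbb H^n$ and $f\in L^\infty$, that
$$\|[M_f,T]\|_{Q,\infty}\approx\|\nabla f\|_Q. \tag{1.1}$$
They also computed the continuous normalised traces of $|[M_f,T]|^Q$. This extended the Euclidean results of [RS, CST, LMSZ].

Li, Xiong and Yang [LXY] proved (1.1) for smooth non-degenerate kernels on all Carnot groups. They noted that no trace formula was available there. Hytönen [H1] and Hytönen–Korte [HKo] extended (1.1) to metric spaces.

The strongest result I know on Carnot groups is due to Hytönen [H2]. His theorem holds on a large class of metric spaces. For $Q>2$ it covers strongly non-degenerate kernels with $|K(x,y)|\lesssim d(x,y)^{-Q}$, and gives (1.1) together with
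$$\liminf_k k^{1/Q}s_k([M_f,T])\approx\limsup_k k^{1/Q}s_k([M_f,T])\approx\|\nabla f\|_Q .$$
It does not give the existence of the limit. Exact limits are known on $\mathbb R^n$ [FSZ1, FSZ2, MXZ], in the Bessel setting [FLSZ], and in quantum analogues of the flat case. No non-abelian Carnot group is among the known cases listed in [H2].

On $\mathbb R^n$, Frank [F] proved the upper bound $\|[M_f,b(-i\nabla)]\|_{p,\infty}\lesssim\|\nabla f\|_p\|\nabla b\|_{L^{p,\infty}}$ for $\max\{1,2n/(n+2)\}<p<\infty$.

### 1.2. New results

Fix $2<p<\infty$ and put $p'=p/(p-1)$. A **$p$-kernel** is a distribution $K$ on $G$ such that
$$\langle K,F\circ\delta_{1/r}\rangle=r^{Q/p-1}\langle K,F\rangle\qquad(r>0,\ F\in C_c^\infty(G),\ F(e)=0). \tag{1.2}$$
Every distribution homogeneous of degree $-Q-1+Q/p$ is a $p$-kernel. Singular integrals correspond to $p=Q$.

Let $Tu=u*K$, so that $T$ has Schwartz kernel $K(y^{-1}x)$, and let $T^*$ be the formal adjoint. By (1.2), $K$ vanishes off $e$ only when $T$ is a scalar. For $f\in L^1_{\rm loc}$, the commutator is defined as the form
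$$\langle[M_f,T]u,u'\rangle=\int_G f\,\big(Tu\cdot\overline{u'}-u\cdot\overline{T^*u'}\big),\qquad u,u'\in C_c^\infty .$$

Let $\mathcal M$ be the von Neumann algebra of operators on $L^2(G)$ commuting with left translations, with its Plancherel trace $\tau$. Each $S\in L_{p,\infty}(\mathcal M)$ is a convolution operator $u\mapsto u*k_S$. We call $K$ **admissible** if
$$\rho K=k_S\ \text{ on }G\setminus\{e\}\quad\text{for some }S\in L_{p,\infty}(\mathcal M).$$
Every $p$-kernel in $L^{p'}_{\rm loc}(G\setminus\{e\})$ is admissible (§2.2). Finally, let $D_j=[M_{x_j},T]$, which is convolution with $x_jK$.

**Theorem A.** *Let $K$ be an admissible $p$-kernel with $T$ not a scalar. Then $D_j\in L_{p,\infty}(\mathcal M)$. The function*
$$\Theta(v)=\tau\Big(\mathbf 1_{(1,\infty)}\Big(\Big|\sum_jv_jD_j\Big|\Big)\Big),\qquad v\in\mathbb C^m,$$
*is continuous, homogeneous of degree $p$, and positive for $v\ne0$. For $f\in L^1_{\rm loc}$ we have $[M_f,T]\in\mathcal L_{p,\infty}$ if and only if $f\in\dot W^{1,p}$. In that case*
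$$c_K\|\nabla f\|_p\le\|[M_f,T]\|_{p,\infty}\le C_{G,p,\rho}\,\|S\|_{p,\infty}\|\nabla f\|_p \tag{1.3}$$
*with $c_K>0$, and*
$$\lim_{k\to\infty}k\,s_k([M_f,T])^p=\int_G\Theta(\nabla f(x))\,dx. \tag{1.4}$$

For $Q>2$, the Riesz transforms $X_j(-\Delta)^{-1/2}$, where $\Delta=\sum_jX_j^2$, have homogeneous kernels that are smooth off $e$ [Fo]. So Theorem A applies to them with $p=Q$.

Continuous traces vanish on the separable part of $\mathcal L_{1,\infty}$. Hence (1.4) gives $\varphi(|[M_f,T]|^p)=\int\Theta(\nabla f)$ for every continuous normalised trace $\varphi$. This supplies a trace formula on Carnot groups. On $\mathbb H^n$, it shows that the quantity computed in [FLMSZ, Theorem 1.2] is the actual limit of $k\,s_k^{2n+2}$.

**Theorem B.** *Let $K$ be any $p$-kernel and $f\in L^1_{\rm loc}$. Suppose that $[M_f,T]$ is a nonzero element of $\mathcal L_{p,\infty}$.*

1. *Then $f\in\dot W^{1,p}$.*
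2. *If $f$ is real, then $D_j\in L_{p,\infty}(\mathcal M)$ for all $j$.*
3. *If $f$ is real and $K$ is in $L^{p'}$ near each point of $[G,G]\setminus\{e\}$, then $K$ is admissible.*

On $\mathbb R^n$ the extra condition on $K$ in (3) is vacuous, so admissibility is necessary. On non-abelian groups I do not claim necessity without that condition.

**Theorem C.** *Let $\dim G\ge2$ and $1\le r<p'$. There is a $p$-kernel, given off $e$ by an odd function in $L^r_{\rm loc}(G\setminus\{e\})$, such that $[M_f,T]\notin\mathcal L_{p,\infty}$ for every non-constant real $f\in L^1_{\rm loc}$.*

The upper bound in (1.3) comes from writing the commutator as a Schur multiplier applied to a Cwikel-type operator. On $\mathbb R^n$, Frank [F] uses this scheme with a Hajłasz-type weight, relying on the Euclidean multiplier theorem of [CGPT]. We prove the multiplier bounds needed on $G$ with noncommutative martingales. The limit (1.4) then follows from scaling and a Szegő-type argument.

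## 2. Preliminaries

### 2.1. Sobolev functions

We use Jerison's Poincaré inequality [J]. For $1\le q<\infty$ and a ball $B$ of radius $r$, with $f_B$ the mean of $f$ on $B$,
$$\|f-f_B\|_{L^q(B)}\le Cr\|\nabla f\|_{L^q(B)} .\tag{2.1}$$

For $f\in\dot W^{1,p}$ there are $f_n\in C_c^\infty$ and constants $c_n$ such that
$$\nabla f_n\to\nabla f\ \text{ in }L^p,\qquad f_n+c_n\to f\ \text{ in }L^1_{\rm loc}.\tag{2.2}$$
Indeed, take $\eta\in C_c^\infty(B(e,2))$ equal to $1$ on $B(e,1)$. By (2.1), the gradients of $(f-f_{B(e,2R)})\,\eta\circ\delta_{1/R}$ are bounded in $L^p$. They equal $\nabla f$ on $B(e,R)$, so they converge weakly to $\nabla f$. Mazur's lemma and mollification give the first assertion, and (2.1) gives the second.

### 2.2. Weak $L_p$ spaces

For the standard facts here see [Ku, PX]. In either $(B(L^2),\operatorname{Tr})$ or $(\mathcal M,\tau)$, let $n(t,A)$ be the trace of $\mathbf 1_{(t,\infty)}(|A|)$. Then $\|A\|^p_{p,\infty}=\sup_tt^pn(t,A)$, and
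$$n(s+t,A+A')\le n(s,A)+n(t,A').\tag{2.3}$$
Put $A^{>t}=A\mathbf 1_{(t,\infty)}(|A|)$ and $A^{\le t}=A-A^{>t}$. Since $p>2$,
$$\|A^{>t}\|_2^2\le Ct^{2-p}\|A\|_{p,\infty}^p,\qquad\|A^{\le t}\|\le t.\tag{2.4}$$
Conversely, splittings with such bounds for all $t\in2^{\mathbb Z}$ imply membership in $L_{p,\infty}$. Also, $L_{p,\infty}$ is a real interpolation space between $L_2$ and $L_q$ for $p<q\le\infty$.

Plancherel's theorem says that $S\mapsto k_S$ is an isometry of $L_2(\mathcal M)$ onto $L^2(G)$. Thus $\|\mathbf 1_ES\|_2^2=|E|\,\|S\|_2^2$. An element $S\in L_2(\mathcal M)+\mathcal M$ is determined by its form on $C_c^\infty$, and $\mathbf 1_ES$ and $S\mathbf 1_E$ are bounded when $|E|<\infty$.

Interpolating Plancherel's theorem with Young's inequality shows that convolution with a function in $L^{p',\infty}(G)$ belongs to $L_{p,\infty}(\mathcal M)$. If $K\in L^{p'}_{\rm loc}(G\setminus\{e\})$, then $\rho K$ is homogeneous of degree $-Q/p'$ and lies in $L^{p',\infty}(G)$ by polar coordinates. So such a $K$ is admissible.

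**Fatou property.** In either algebra, a bounded sequence in $L_{p,\infty}$ has a subsequence converging, as forms on $C_c^\infty$, to an element of $L_{p,\infty}$. The limit obeys the same bound up to a constant. To see this, apply weak compactness to the two parts in (2.4) for each $t\in2^{\mathbb Z}$, and take a diagonal subsequence.

**Scaling.** Let $U_ru=r^{Q/2}u\circ\delta_r$. Then $U_rSU_r^{-1}$ has kernel $r^Qk_S\circ\delta_r$, and $n(t,U_rSU_r^{-1})=r^Qn(t,S)$. Call $S\in L_{p,\infty}(\mathcal M)$ *homogeneous* if $U_rSU_r^{-1}=r^{Q/p}S$ for all $r>0$. For such $S$,
$$n(t,S)=t^{-p}\|S\|^p_{p,\infty}.\tag{2.5}$$

The next estimate is known [MSZ]. We recall Cwikel's argument [Cw].

**Lemma 2.1.** *If $g$ is bounded with bounded support, then*
$$\|M_gS\|_{p,\infty}+\|SM_g\|_{p,\infty}\le C\|g\|_p\|S\|_{p,\infty}.$$

*Proof.* By taking adjoints, polar decomposition and domination, it suffices to treat $M_gS$ with $S\ge0$, $\|S\|_{p,\infty}=1$, and $g=\sum_i2^i\mathbf 1_{E_i}$ a finite sum over disjoint sets.

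By (2.4), $\sum_i2^i\mathbf 1_{E_i}S^{>2^{-i}t}$ has squared Hilbert–Schmidt norm at most $Ct^{2-p}\|g\|_p^p$. The rest of $M_gS$ is
$$\sum_{l\ge0}\sum_i2^i\mathbf 1_{E_i}\,S\,\mathbf 1_{(2^{-i-l-1}t,\;2^{-i-l}t]}(S).$$
For fixed $l$, the summands have orthogonal left supports and orthogonal right supports. So the inner sum has norm at most $2^{-l}t$. Hence $n(3t,M_gS)\le Ct^{-p}\|g\|_p^p$. ∎

Let $\lambda_\gamma u(x)=u(\gamma^{-1}x)$.

**Lemma 2.2.** *Let $A=\mathbf 1_EA\mathbf 1_E\in\mathcal L_{p,\infty}$ with $E$ bounded. The weak integral $\Pi A=\int_G\lambda_\gamma^{-1}A\lambda_\gamma\,d\gamma$ belongs to $L_{p,\infty}(\mathcal M)$, and*
$$\|\Pi A\|_{p,\infty}\le C|E|^{1-1/p}\|A\|_{p,\infty}.$$
*Suppose $A$ has Schwartz kernel $a(x,y)k(y^{-1}x)$ with $a\in C_c^\infty$, everywhere or off the diagonal. Then $k_{\Pi A}(z)=k(z)\int a(yz,y)\,dy$, everywhere or off $e$ respectively.*

*Proof.* Since $\int\|\mathbf 1_E\lambda_\gamma u\|_2^2\,d\gamma=|E|\|u\|_2^2$, we have $\|\Pi A\|\le|E|\|A\|$. If $A$ has an $L^2$ kernel $A(x,y)$, then $k_{\Pi A}(z)=\int_EA(yz,y)\,dy$, so $\|\Pi A\|_2\le|E|^{1/2}\|A\|_2$. Now interpolate. The last assertion holds because $\lambda_\gamma^{-1}A\lambda_\gamma$ has kernel $a(\gamma x,\gamma y)k(y^{-1}x)$. ∎

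A *mollification* of $f$ is a smooth function $h=\int\phi(\gamma)\lambda_\gamma f\,d\gamma$, where $0\le\phi\in C_c^\infty$ and $\int\phi=1$. The operator $[M_h,T]$ is an average of the operators $\lambda_\gamma[M_f,T]\lambda_\gamma^{-1}$. So, as in [LMSZ], for any $p$-kernel,
$$\|[M_h,T]\|_{p,\infty}\le C\|[M_f,T]\|_{p,\infty}.\tag{2.6}$$

### 2.3. Identifying kernels

Take real $u_0,u_1\in C_c^\infty$ with $\int u_0=1$ and $u_1=1$ near $\operatorname{supp}u_0$. Then $\omega(z)=\int u_0(y)u_1(yz)\,dy$ is a test function equal to $1$ near $e$. Put $\omega_\varepsilon=\omega\circ\delta_{1/\varepsilon}$.

Call a distribution $a$ on an open subset of $G\times G$ *diagonal-free* if $\omega_\varepsilon(y^{-1}x)\,a\to0$ in the sense of distributions as $\varepsilon\to0$. This property is local and is preserved under multiplication by smooth functions. Two diagonal-free distributions that agree off the diagonal are equal.

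For smooth $F$ with $F(e)=0$, Taylor's formula gives
$$\varepsilon^{-1}F\circ\delta_\varepsilon\to\sum_jX_jF(e)\,x_j\quad\text{in }C^\infty(G).\tag{2.7}$$

**Lemma 2.3.** *The following are diagonal-free:*

- *(a) Schwartz kernels of compact operators;*
- *(b) $k_S(y^{-1}x)$, for $S\in L_{p,\infty}(\mathcal M)$;*
- *(c) $h(x,y)K(y^{-1}x)$, for a $p$-kernel $K$ and a smooth $h$ vanishing on the diagonal.*

*Proof.* (a) Multiplying the kernel of $A$ by $\omega(y^{-1}x)$ produces the operator $\int M_{\lambda_\gamma u_1}AM_{\lambda_\gamma u_0}\,d\gamma$. Its norm is at most $\|u_0\|_2\|u_1\|_2\|A\|$. By scaling, the same bound holds for each $\omega_\varepsilon$. The claim is clear for Hilbert–Schmidt operators, and follows for compact operators by approximation.

(b) By Lemma 2.1, $M_\eta SM_\eta$ is compact for every $\eta\in C_c^\infty$. Apply (a).

(c) Let $\Phi$ be a test function on $G\times G$, and put $F(z)=\int(h\Phi)(yz,y)\,dy$, so that $F(e)=0$. The relevant pairing is
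$$\langle K,\omega_\varepsilon F\rangle=\varepsilon^{Q/p}\langle K,\ \omega\,\varepsilon^{-1}F\circ\delta_\varepsilon\rangle,$$
which tends to $0$ by (2.7). ∎

By (b), an element of $L_{p,\infty}(\mathcal M)$ is determined by its kernel off $e$. In particular, the operator $S$ in the definition of admissibility is unique and homogeneous.

Also, every distribution $K_0$ on $G\setminus\{e\}$ that is homogeneous of degree $-Q-1+Q/p$ extends to a $p$-kernel. Set $\langle K,\omega\rangle=0$, and
$$\langle K,F\rangle=\lim_{\varepsilon\to0}\langle K_0,(1-\omega_\varepsilon)F\rangle\qquad\text{when }F(e)=0.$$
The limit exists: by the computation in (c), changing $\varepsilon$ by a factor in $[\frac12,1]$ changes the value by $O(\varepsilon^{Q/p})$.

The next lemma removes the need for a non-degeneracy hypothesis. For $v\in\mathbb C^m$ write $\ell_v=\sum_jv_jx_j$.

**Lemma 2.4.** *Let $A$ be compact and $v\ne0$. If $\langle A(\ell_vu),u'\rangle=\langle Au,\overline{\ell_v}u'\rangle$ for all $u,u'\in C_c^\infty$, then $A=0$.*

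*Proof.* For $\xi\in\mathbb R^m$ put $F(\xi)=\langle A(e^{i\ell_\xi}u),e^{i\ell_\xi}u'\rangle$. This function is smooth and bounded. It tends to $0$ at infinity, because $e^{i\ell_\xi}u\to0$ weakly. The hypothesis gives $\sum_jv_j\partial_jF=0$. Thus
$$s+it\longmapsto F(s\operatorname{Re}v+t\operatorname{Im}v)$$
is a bounded entire function that tends to $0$ along at least one axis. By Liouville's theorem, $F(0)=0$. ∎

## 3. Schur multipliers on $G$

For $\sigma\in L^\infty(G\times G)$ and $A\in\mathcal L_2$, let $\sigma\bullet A$ be the operator with kernel $\sigma(x,y)A(x,y)$. For $2\le q<\infty$, let $\|\sigma\|_{(q)}$ be the norm of this map with respect to the Schatten norm $\|\cdot\|_q$. Then $\|\sigma\|_{(2)}=\|\sigma\|_\infty$. Bounds on $\|\sigma\|_{(q)}$ pass to bounded pointwise limits.

Suppose $\|\sigma\|_{(q)}<\infty$ for all such $q$. Then the map extends consistently to all these $\mathcal L_q$, and by interpolation it is bounded on $\mathcal L_{q,\infty}$ for $q>2$. On an open set where $\sigma$ is smooth, the extension multiplies Schwartz kernels by $\sigma$, as one sees by approximation from $\mathcal L_2$.

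We use the Burkholder inequality of Junge and Xu [JX, Theorem 5.1]. Let $\mathbb E_k$ be the trace-preserving conditional expectations onto a decreasing finite chain of unital $*$-subalgebras of a matrix algebra. If $\mathbb E_kd_k=d_k$ and $\mathbb E_{k+1}d_k=0$, then for $2\le q<\infty$,
$$\Big\|\sum d_k\Big\|_q\approx_q\Big(\sum\|d_k\|_q^q\Big)^{1/q}+\Big\|\sum\mathbb E_{k+1}(d_k^*d_k)\Big\|_{q/2}^{1/2}+\Big\|\sum\mathbb E_{k+1}(d_kd_k^*)\Big\|_{q/2}^{1/2}.\tag{3.1}$$

**Lemma 3.1.** *Let $\mathcal P_0,\dots,\mathcal P_N$ be successively finer countable Borel partitions of $G$. Let $e_k(x,y)$ be the indicator that $x$ and $y$ lie in the same cell of $\mathcal P_k$. If $a_k,b_k$ are bounded by $1$ and constant on the cells of $\mathcal P_{k+1}$, then*
$$\Big\|\sum_{k<N}a_k(x)b_k(y)(e_k-e_{k+1})(x,y)\Big\|_{(q)}\le C_q .$$

*Proof.* By density we may take $A=PAP$, where $P$ is a finite-rank projection commuting with every $\mathbf 1_I$, $I\in\mathcal P_N$. We then work in the matrix algebra $PB(L^2)P$.

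Put $\mathbb E_kA=\sum_{I\in\mathcal P_k}\mathbf 1_IA\mathbf 1_I$ and $d_k=\mathbb E_kA-\mathbb E_{k+1}A$. Then $\|\sum d_k\|_q\le2\|A\|_q$. The multiplier sends $A$ to $\sum d_k'$, where $d_k'=a_kd_kb_k$.

The contractions $a_k,b_k$ are central in the range of $\mathbb E_{k+1}$. So the $d_k'$ are again martingale differences, $\|d_k'\|_q\le\|d_k\|_q$, and
$$\mathbb E_{k+1}(d_k'^*d_k')\le b_k^*\,\mathbb E_{k+1}(d_k^*d_k)\,b_k\le\mathbb E_{k+1}(d_k^*d_k).$$
The same holds for $d_k'd_k'^*$. Apply (3.1) to both sequences. ∎

We also use the adjacent dyadic systems of Hytönen and Kairema [HKa, Theorem 4.1]. After reindexing, they give finitely many sequences $(\mathcal P_k)_{k\in\mathbb Z}$ of successively finer countable Borel partitions with two properties:

- cells of $\mathcal P_k$ have diameter at most $C_02^{-k}$;
- every ball of radius $2^{-k}$ lies in a cell of $\mathcal P_k$ for one of the sequences.

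Fix a maximal $\frac1{200}$-separated set $\{z_a\}\subset G$, and put $z_{k,a}=\delta_{2^{-k}}z_a$.

**Lemma 3.2.** *Let $\phi_{k,a},\psi_{k,a}$ be supported in $B(z_{k,a},2^{-k})$, bounded by $1$, and $2^k$-Lipschitz. Suppose the supports of $\phi_{k,a}$ and $\psi_{k,a}$ are at distance at least $2^{-k}/50$. Then $\sigma=\sum_{k,a}\phi_{k,a}(x)\psi_{k,a}(y)$ satisfies $\|\sigma\|_{(q)}\le C_q$.*

*Proof.* Boundedly many terms are nonzero at each point, so we may assume the sum is finite. A cell of $\mathcal P_k$ contains boundedly many $z_{k,a}$. After splitting the sum into boundedly many parts, we may therefore work with one sequence $(\mathcal P_k)$ such that each ball $B(z_{k,a},2^{-k})$ that occurs lies in a cell of $\mathcal P_k$, and different $a$ give different cells.

With $\Phi_k=\sum_a\phi_{k,a}$ and $\Psi_k=\sum_a\psi_{k,a}$, we then have
$$\sigma=\sum_k\Phi_k(x)\Psi_k(y)e_k(x,y).$$

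Fix $l_0\ge1$ with $C_02^{-l_0}<\frac1{50}$. For $l\ge l_0$, define $\Phi_k^l,\Psi_k^l$ by freezing $\Phi_k,\Psi_k$ at one point of each cell of $\mathcal P_{k+l}$. This changes them by $O(2^{-l})$ uniformly.

On each cell of $\mathcal P_{k+l_0}$, one of $\Phi_k,\Psi_k$ vanishes identically, and so do its frozen versions. Hence $\Phi_k^{l'}(x)\Psi_k^{l''}(y)e_{k+l}(x,y)=0$ for all $l,l',l''\ge l_0$.

Put $\sigma_l=\sum_k\Phi_k^l(x)\Psi_k^l(y)e_k$. For $l>l_0$ it follows that
$$\sigma_l-\sigma_{l-1}=\sum_k\Big[(\Phi_k^l-\Phi_k^{l-1})(x)\Psi_k^l(y)+\Phi_k^{l-1}(x)(\Psi_k^l-\Psi_k^{l-1})(y)\Big](e_k-e_{k+l}).$$
Apply Lemma 3.1 to each residue class of $k$ modulo $l$. This gives $\|\sigma_l-\sigma_{l-1}\|_{(q)}\le C_q\,l\,2^{-l}$. In the same way $\|\sigma_{l_0}\|_{(q)}\le C_ql_0$. Since $\sigma_l\to\sigma$ uniformly, summing over $l$ finishes the proof. ∎

Write
$$\sigma_f(x,y)=\frac{f(x)-f(y)}{\rho(y^{-1}x)}.$$
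A function $\theta$ on $G\setminus\{e\}$ is identified with the symbol $\theta(y^{-1}x)$. The Euclidean prototypes of the next result are in [CGPT, PS].

**Proposition 3.3.** *Let $2\le q<\infty$.*

- *(a) If $\theta\in C^\infty(G\setminus\{e\})$ is homogeneous of degree $0$, then $\|\theta\|_{(q)}<\infty$.*
- *(b) If $f$ is Lipschitz, then $\|\sigma_f\|_{(q)}\le C_q\operatorname{Lip}(f)$.*

*Proof.* We use local Fourier expansions, as in [RS]. Let $h=\theta$ and $b=0$ in case (a), and $h=1/\rho$ and $b=1$ in case (b). Write $h=\sum_k2^{kb}h_0\circ\delta_{2^k}$ with $h_0\in C_c^\infty(\{\frac1{16}<d(\cdot,e)<\frac14\})$.

Take a partition of unity $(\eta_a)$ such that the functions $\eta_a(z_a\,\cdot)$ form a bounded set in $C_c^\infty(B(e,\frac1{100}))$. The functions $H_a(x,y)=h_0(y^{-1}x)\eta_a(z_ay)$ then form a bounded set in $C_c^\infty(O_1\times O_2)$, where
$$O_1=\{\tfrac1{20}<d(\cdot,e)<\tfrac12\},\qquad O_2=B(e,\tfrac1{50}).$$

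Expand $H_a$ in a Fourier series on a fixed Euclidean box, and multiply by fixed cutoffs in $x$ and $y$. The coefficients decay rapidly, uniformly in $a$. After normalising, we get
$$H_a(x,y)=\sum_\alpha c_{a,\alpha}\phi_\alpha(x)\psi_\alpha(y),\qquad\sum_\alpha\sup_a|c_{a,\alpha}|<\infty,$$
where $\phi_\alpha,\psi_\alpha$ are $1$-Lipschitz, bounded by $1$, and supported in $O_1,O_2$ respectively. Therefore
$$h(y^{-1}x)=\sum_\alpha\sum_{k,a}c_{a,\alpha}\,2^{kb}\,\phi_\alpha(z_a^{-1}\delta_{2^k}x)\,\psi_\alpha(z_a^{-1}\delta_{2^k}y).$$

For (a), apply Lemma 3.2 for each $\alpha$.

For (b), assume $\operatorname{Lip}(f)=1$. In the $(k,a)$ term write $2^k(f(x)-f(y))=f_{k,a}(x)-f_{k,a}(y)$, where $f_{k,a}=2^k(f-f(z_{k,a}))$. This function is $2^k$-Lipschitz and bounded by $1$ on $B(z_{k,a},2^{-k})$. Absorb it into the $x$-factor or the $y$-factor, and apply Lemma 3.2 to the two resulting sums. ∎

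The next proposition passes from Lipschitz to Sobolev control. Its Euclidean analogue is proved in [F] by a different argument.

**Proposition 3.4.** *Let $0\ne f\in C_c^\infty$, and let $g$ be the uncentred Hardy–Littlewood maximal function of $|\nabla f|$. Put $E_i=\{2^{i-1}<g\le2^i\}$ and $w=\sum_i2^i\mathbf 1_{E_i}$. Then $\|w\|_p\le C\|\nabla f\|_p$, and*
$$\mu(x,y)=\frac{\sigma_f(x,y)}{w(x)+w(y)}$$
*satisfies $\|\mu\|_{(q)}\le C_q$ for $2\le q<\infty$, with $C_q$ independent of $f$.*

*Proof.* The first assertion is the maximal theorem. Let $\kappa=1/(2Q)$. We claim the Hedberg-type inequality
$$|f(x)-f(y)|\le C\,d(x,y)\,g(x)^{1-\kappa}g(y)^\kappa\qquad\text{if }g(y)\le g(x).\tag{3.2}$$

Let $r=d(x,y)$ and $B_j=B(x,2^{1-j}r)$ for $j\ge0$. Since $y\in B_0$, the mean of $|\nabla f|$ on $B_j$ is at most
$$\min\{g(x),2^{jQ}g(y)\}\le2^{j/2}g(x)^{1-\kappa}g(y)^\kappa.$$
Telescoping with (2.1) bounds $|f(x)-f_{B_0}|$ by the right side of (3.2). Telescoping over the balls $B(y,2^{2-j}r)$, the first of which contains $B_0$, gives $|f(y)-f_{B_0}|\le Crg(y)$. This proves (3.2).

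By (3.2), $f$ is $C2^i$-Lipschitz on $\{g\le2^i\}$. Extend this restriction to a $C2^i$-Lipschitz function $f_i$ on $G$. For $l\in\mathbb Z$, let $\mu_l$ be $\mu$ times the indicator of $\bigcup_iE_i\times E_{i-l}$.

On the block $E_i\times E_{i-l}$ we have $\mu=\sigma_{f_{\max(i,i-l)}}/(2^i+2^{i-l})$. For fixed $l$, the blocks have disjoint rows and disjoint columns. So Proposition 3.3(b) gives
$$\|\mu_l\bullet A\|_q^q\le C_q\sum_i\|\mathbf 1_{E_i}A\mathbf 1_{E_{i-l}}\|_q^q=C_q\Big\|\sum_i\mathbf 1_{E_i}A\mathbf 1_{E_{i-l}}\Big\|_q^q\le C_q\|A\|_q^q .$$
The last step follows by averaging $(\sum_i\epsilon_i\mathbf 1_{E_i})A(\sum_i\epsilon_i\mathbf 1_{E_{i-l}})$ over signs $\epsilon_i$.

On the other hand, (3.2) gives $\|\mu_l\|_{(2)}\le C2^{-\kappa|l|}$. Interpolating between $\mathcal L_2$ and $\mathcal L_{2q}$ shows that $\|\mu_l\|_{(q)}$ decays geometrically in $|l|$. Now sum over $l$. ∎

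Finally, we transfer Proposition 3.3(a) to $\mathcal M$, in the spirit of [CS].

**Lemma 3.5.** *Let $\theta$ be as in Proposition 3.3(a) and $S\in L_{p,\infty}(\mathcal M)$. Then some element of $L_{p,\infty}(\mathcal M)$ has kernel $\theta k_S$ off $e$.*

*Proof.* Take a real $\eta\in C_c^\infty$ with $\int\eta^2=1$, and put $\eta_R=\eta\circ\delta_{1/R}$. By Lemmas 2.1 and 2.2 and Proposition 3.3, the operators
$$R^{-Q}\,\Pi\big(\theta\bullet(M_{\eta_R}SM_{\eta_R})\big)$$
are bounded in $L_{p,\infty}(\mathcal M)$. Off $e$, their kernels are $\theta(z)k_S(z)\int\eta(y\,\delta_{1/R}z)\eta(y)\,dy$. These converge to $\theta k_S$ as $R\to\infty$. Apply the Fatou property. ∎

## 4. A Weyl law for the model operators

Put $\overline N(A)=\limsup_{t\to0}t^pn(t,A)$. Write $N(A)$ for the limit when it exists; then $k\,s_k(A)^p\to N(A)$. Call $A$ *negligible* if $\overline N(A)=0$. Negligible operators form an ideal.

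By (2.3), $n(t,A)\le n((1-\varepsilon)t,A')+n(\varepsilon t,A-A')$. This gives the perturbation principle of Birman and Solomyak [BS]:
$$\text{if each }N(A_j)\text{ exists and }\overline N(A-A_j)\to0,\text{ then }N(A)=\lim_jN(A_j).\tag{4.1}$$

For a ball $B$, put $S_B=\mathbf 1_BS+\mathbf 1_{B^c}S\mathbf 1_B$. Its Schwartz kernel is $k_S(y^{-1}x)$ on $(B\times G)\cup(G\times B)$.

**Lemma 4.1.** *Let $S$ be homogeneous. Let $\sigma$ vanish on $B^c\times B^c$ and satisfy $\|\sigma\|_{(q)}<\infty$ for all $2\le q<\infty$. Suppose that*
$$\Gamma(z):=\int|\sigma(yz,y)|^2\,dy\to0\qquad\text{as }z\to e.$$
*Then $\sigma\bullet S_B$ is negligible.*

*Proof.* Fix $\varepsilon>0$ and split $S$ at height $s=\varepsilon t$. We have $\|S^{\le s}\|_{2p,\infty}^{2p}\le Cs^p$. Lemma 2.1 with exponent $2p$ gives
$$n\big(t/2,\ \sigma\bullet(S^{\le s})_B\big)\le Ct^{-2p}s^p=C\varepsilon^pt^{-p}.$$

Let $k\in L^2$ be the kernel of $S^{>1}$. By homogeneity, $S^{>s}$ has kernel $s\,r^Qk\circ\delta_r$, where $r^Q=s^{-p}$. Since $\Gamma\le2|B|\|\sigma\|_\infty^2$, dominated convergence gives, as $s\to0$,
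$$\|\sigma\bullet(S^{>s})_B\|_2^2=s^{2-p}\int\Gamma(\delta_{1/r}z)|k(z)|^2\,dz=o(s^{2-p}).$$
Thus $n(t/2,\sigma\bullet(S^{>s})_B)=o(t^{-p})$. We conclude that $\overline N(\sigma\bullet S_B)\le C\varepsilon^p$ for every $\varepsilon>0$. ∎

Take $\sigma=\mathbf 1_E(x)-\mathbf 1_E(y)$ with $E\subset B$ measurable. By continuity of translations in $L^2$, the lemma shows that
$$\mathbf 1_ES-S\mathbf 1_E\ \text{ is negligible.}\tag{4.2}$$

**Lemma 4.2.** *If $S$ is homogeneous and $E$ is bounded and measurable, then $N(\mathbf 1_ES)=|E|\,\|S\|_{p,\infty}^p$.*

*Proof.* We use Landau's two-trace argument [La]. Replacing $S$ by $|S^*|$, assume $S\ge0$. Put $P=\mathbf 1_E$, $c=|E|\|S\|_{p,\infty}^p$ and $\pi_s=\mathbf 1_{(s,\infty)}(S)$.

The projection $\pi_s$ has kernel $r^Qk\circ\delta_r$, where $r^Q=s^{-p}$ and $k=k_{\pi_1}\in L^2$. By (2.5), $\operatorname{Tr}(P\pi_sP)=cs^{-p}$. Moreover, as $s\to0$,
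$$\operatorname{Tr}\big(P\pi_sP-(P\pi_sP)^2\big)=\|(1-P)\pi_sP\|_2^2=s^{-p}\int\big|\{y\in E:y\,\delta_{1/r}z\notin E\}\big|\,|k(z)|^2dz=o(s^{-p}).$$

For $0<a<1$ we have $|\mathbf 1_{(a^2,1]}(\xi)-\xi|\le C_a\,\xi(1-\xi)$ on $[0,1]$. Summing over the eigenvalues of $P\pi_sP$ gives
$$n(a,P\pi_s)=(c+o(1))\,s^{-p}.\tag{4.3}$$

For the lower bound, write $\pi_s=SA$ with $A\in\mathcal M$ and $\|A\|\le1/s$. Then $n(as,PS)\ge n(a,P\pi_s)$. Letting $s\to0$ and then $a\to1$ gives $\liminf_{t\to0}t^pn(t,PS)\ge c$.

For the upper bound, take $0<\varepsilon<1$, $s=(1-\varepsilon)t$ and $L>1$. Write $S=S^{\le s}+\pi_sS^{\le Lt}+S^{>Lt}$. By (2.3) and (2.4),
$$n(t,PS)\le n\big(\varepsilon/(2L),P\pi_s\big)+C\varepsilon^{-2}L^{2-p}t^{-p}.$$
Use (4.3), and let $t\to0$, then $L\to\infty$, then $\varepsilon\to0$. ∎

**Proposition 4.3.** *Let $D_1,\dots,D_m\in L_{p,\infty}(\mathcal M)$ be homogeneous. Then $\Theta(v)=\|\sum_jv_jD_j\|_{p,\infty}^p$ is continuous. For bounded measurable $g:G\to\mathbb C^m$ with bounded support,*
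$$N\Big(\sum_jM_{g_j}D_j\Big)=\int_G\Theta(g(x))\,dx .$$

*Proof.* Continuity follows from Lemmas 4.2 and 2.1 and from (4.1).

Suppose $g$ takes finitely many nonzero values $v^a$ on disjoint sets $E_a$. By (4.2), the operator differs by a negligible one from the orthogonal direct sum
$$\bigoplus_a\mathbf 1_{E_a}\Big(\sum_jv_j^aD_j\Big)\mathbf 1_{E_a}.$$
Counting functions add over direct sums. So Lemma 4.2, (4.1) and (4.2) give the formula.

For general $g$, approximate uniformly by such functions with supports in a fixed ball, and use Lemma 2.1 and (4.1). ∎

By (2.5), this $\Theta$ is given by the formula in Theorem A.

## 5. Proof of Theorem A

**Step 1: the function $\Theta$.** Let $\theta_j=x_j/\rho$. By Lemma 3.5, some element of $L_{p,\infty}(\mathcal M)$ has kernel $\theta_jk_S=x_jK$ off $e$. By Lemma 2.3(b) and (c), it equals $D_j$. It is homogeneous by (1.2). So $\Theta$ is continuous and homogeneous of degree $p$.

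Suppose $\Theta(v)=0$ for some $v\neq0$. Then $\ell_vK=0$. The diagonal-free distribution $(\ell_v(x)-\ell_v(y))k_S(y^{-1}x)$ vanishes off the diagonal, hence everywhere. Lemma 2.4 gives $M_\eta SM_\eta=0$ for all $\eta\in C_c^\infty$. Thus $S=0$ and $T$ is a scalar, a contradiction. Therefore $\Theta(v)\approx|v|^p$.

**Step 2: the upper bound.** Let $0\ne f\in C_c^\infty$ and let $B$ be a ball. On $B\times B$, the Schwartz kernels of $[M_f,T]$ and $\sigma_f\bullet(\mathbf 1_BS\mathbf 1_B)$ are diagonal-free and agree off the diagonal. So they are equal. In the notation of Proposition 3.4,
$$\mathbf 1_B[M_f,T]\mathbf 1_B=\mu\bullet\big(M_{w\mathbf 1_B}S\mathbf 1_B+\mathbf 1_BSM_{w\mathbf 1_B}\big).$$
By that proposition and Lemma 2.1, the right side has quasinorm at most $C\|S\|_{p,\infty}\|\nabla f\|_p$. Let $B\uparrow G$ and use the Fatou property.

For $f\in\dot W^{1,p}$, take $f_n$ as in (2.2). The operators $[M_{f_n},T]$ form a Cauchy sequence in $\mathcal L_{p,\infty}$, and they converge to $[M_f,T]$ as forms. This proves the upper bound in (1.3).

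**Step 3: the limit.** Let $f\in C_c^\infty(B)$, and put
$$\sigma(x,y)=\sigma_f(x,y)-\sum_jX_jf(x)\,\theta_j(y^{-1}x).$$
By Proposition 3.3, $\|\sigma\|_{(q)}<\infty$ for all $2\le q<\infty$. The symbol $\sigma$ vanishes unless $x$ or $y$ lies in $\operatorname{supp}f$.

Since $\nabla f$ is Lipschitz, integration along a horizontal geodesic gives
$$\Big|f(x)-f(y)-\sum_jX_jf(x)(x_j-y_j)\Big|\le C_f\,d(x,y)^2 .$$
Hence $|\sigma(x,y)|\le C_f\,d(x,y)$, and Lemma 4.1 shows that $\sigma\bullet S_B$ is negligible. Moreover,
$$[M_f,T]-\sum_jM_{X_jf}D_j=\sigma\bullet S_B,$$
because both sides are compact and their kernels agree off the diagonal.

Proposition 4.3 and (4.1) now give (1.4) for $f\in C_c^\infty$. Using (4.2) as well, we get for every bounded measurable $E$
$$N\big(\mathbf 1_E[M_f,T]\mathbf 1_E\big)=\int_E\Theta(\nabla f).\tag{5.1}$$

The map $g\mapsto\int\Theta(g)$ is continuous on $L^p(G;\mathbb C^m)$. So (2.2), Step 2 and (4.1) extend (1.4) to all $f\in\dot W^{1,p}$.

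**Step 4: the lower bound.** Let $f\in L^1_{\rm loc}$ with $[M_f,T]\in\mathcal L_{p,\infty}$, and let $h$ be a mollification of $f$. Given a ball $B$, choose $\eta\in C_c^\infty$ equal to $1$ on $B$. Then $\mathbf 1_B[M_h,T]\mathbf 1_B=\mathbf 1_B[M_{\eta h},T]\mathbf 1_B$. By (5.1) and (2.6),
$$\int_B\Theta(\nabla h)\le\|[M_h,T]\|_{p,\infty}^p\le C\|[M_f,T]\|_{p,\infty}^p .$$
By Step 1, $\|\nabla h\|_p\le C_K\|[M_f,T]\|_{p,\infty}$. Let $h\to f$ in $L^1_{\rm loc}$. Weak compactness in $L^p$ gives $f\in\dot W^{1,p}$ and the lower bound in (1.3). ∎

## 6. Proof of Theorem B

Let $V\subset\mathbb C^m$ be the subspace of those $v$ for which $\ell_vK$ is the kernel of an element of $L_{p,\infty}(\mathcal M)$. We first show that, for every mollification $h$ of $f$,
$$\nabla h(x)\in V\qquad\text{for all }x\in G.\tag{6.1}$$

Take a real $\eta\in C_c^\infty$. By (2.6) and Lemma 2.2, $A=\Pi(M_\eta[M_h,T]M_\eta)$ belongs to $L_{p,\infty}(\mathcal M)$. Its kernel is $FK$, where
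$$F(z)=\int\eta(yz)\big(h(yz)-h(y)\big)\eta(y)\,dy .$$
Here $F(e)=0$ and $\nabla F(e)=\int\eta^2\nabla h$.

The operators $r^{-Q/p}U_rAU_r^{-1}$ all have the same quasinorm. By (1.2), their kernels are $r^{-1}(F\circ\delta_r)K$. Let $r\to0$. By (2.7) and the Fatou property, $\int\eta^2\nabla h\in V$. Letting $\eta^2$ tend to a point mass proves (6.1).

**Proof of (1).** The commutator is nonzero, so $f$ and some mollification of it are non-constant. By (6.1), there is $0\ne v\in V$.

If $\ell_vK=0$, then $T$ commutes with multiplication by $\ell_v$ on test functions. The operator $[M_f,T]$ would then satisfy the hypothesis of Lemma 2.4 and would vanish. So $\ell_vK\ne0$. By Lemma 2.3, it is also nonzero off $e$.

Put $\theta=\ell_v/\rho$. Let $K'$ be a $p$-kernel equal to $\theta K$ off $e$, as constructed in §2.3, and let $T'$ be its operator. Since $\rho K'=\ell_vK$ off $e$, the kernel $K'$ is admissible and $T'$ is not a scalar.

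For every mollification $h$, Lemma 2.3 gives $[M_h,T']=\theta\bullet[M_h,T]$. Theorem A for $T'$, Proposition 3.3(a) and (2.6) now yield
$$\|\nabla h\|_p\le C\|[M_f,T]\|_{p,\infty},$$
with $C$ independent of $h$. Hence $f\in\dot W^{1,p}$.

**Proof of (2).** Take a non-constant mollification $h$. It is real, and $\nabla h\in L^p$. Suppose $V\neq\mathbb C^m$. By (6.1), the real vectors $\nabla h(x)$ do not span $\mathbb R^m$. So $Xh=0$ for some nonzero $X$ in the first layer, and $h$ is invariant under right translation by $\exp sX$. It follows that
$$(X_jh)(x\exp sX)=\big(\mathrm{Ad}(\exp sX)X_j\big)h(x),$$
which is a polynomial in $s$ by nilpotency.

Let $B$ be a ball. The set $\{s:y\exp(-sX)\in B\}$ has measure at most $C_B$, uniformly in $y$, as one sees from the first-layer coordinates. Therefore
$$\int_B\int_{\mathbb R}|X_jh(x\exp sX)|^p\,ds\,dx\le C_B\|X_jh\|_p^p<\infty .$$
So the polynomial vanishes for almost every $x$. Thus $\nabla h=0$, a contradiction.

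**Proof of (3).** We have $[G,G]=\{x_1=\dots=x_m=0\}$. Choose $\chi\in C^\infty(G\setminus\{e\})$, homogeneous of degree $0$, equal to $1$ near $[G,G]\setminus\{e\}$, and supported in the open cone where $K$ is locally in $L^{p'}$. If $G$ is abelian, take $\chi=0$. Off $e$,
$$\rho K=\chi\rho K+\sum_j\frac{(1-\chi)\,\rho\,x_j}{x_1^2+\dots+x_m^2}\cdot x_jK .$$
The first term lies in $L^{p',\infty}(G)$, so §2.2 applies to it. The other terms are covered by (2) and Lemma 3.5. Hence $K$ is admissible. ∎

## 7. Proof of Theorem C

Use linear coordinates adapted to the stratification, and write $x=(x_1,x'')$ with $x''\in\mathbb R^\nu$, $\nu=\dim G-1$. Choose $a$ with $\nu/p'<a<\nu/r$. By §2.3, there is a $p$-kernel which off $e$ equals the odd function
$$K(x)=\operatorname{sgn}(x_1)\,\rho(x)^{-Q-1+Q/p}\,\big|(\delta_{1/\rho(x)}x)''\big|^{-a}.$$
On compact subsets of $G\setminus\{e\}$ we have $|K|\approx|x''|^{-a}$ almost everywhere. So $K\in L^r_{\rm loc}(G\setminus\{e\})$.

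Suppose $f$ is real and non-constant, and $[M_f,T]\in\mathcal L_{p,\infty}$. The commutator is nonzero, because $K\ne0$ almost everywhere. By Theorem B(2), $D_1\in L_{p,\infty}(\mathcal M)$. By Lemma 2.3, its kernel is the nonnegative locally integrable function $x_1K$.

For $0<\varepsilon<1$, let $W=\{|x_1|\le1,\ |x''|\le\varepsilon\}$. The $x_1$-axis is a subgroup and the group law is polynomial. Hence
$$W\cdot W\subset\{|x_1|\le2,\ |x''|\le C\varepsilon\}.$$
Choose $u\in C_c^\infty$ with $\mathbf 1_{W\cdot W}\le u\le1$ and $|\operatorname{supp}u|\le C\varepsilon^\nu$. By positivity,
$$\langle D_1u,u\rangle\ge|W|\int_Wx_1K\ge c\,\varepsilon^{2\nu-a}.$$

On the other hand, apply (2.4) with $t=\varepsilon^{\nu/p}$, together with Young's inequality:
$$\langle D_1u,u\rangle\le\|D_1^{>t}\|_2\|u\|_1\|u\|_2+t\|u\|_2^2\le C\varepsilon^{\nu+\nu/p}.$$
Letting $\varepsilon\to0$ forces $a\le\nu/p'$, a contradiction. ∎
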